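\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}

\title{Sharp integrability conditions for measure solutions of quadratic backward stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measure solution of a backward stochastic differential equation (BSDE) is the conditional expectation of the terminal variable $\xi$ under the measure that removes the generator. For quadratic generators $z\cdot g$ with $|g|\le\kappa+\alpha|z|$, measure solutions are known to exist if $\xi$ is bounded. We determine how far boundedness can be relaxed. For functions $\La$ of regular growth, the condition $\E\exp(\alpha^2\La(\xi)/2)<\infty$ guarantees a measure solution if and only if Brownian motion, stopped when $\La(B_t)$ reaches $t$, is uniformly integrable. In particular, $\E\exp(\lambda\xi^2)<\infty$ suffices exactly when $\lambda>\alpha^2/(2\nu^2)$, where $\nu=1.3069\ldots$ is a constant of Davis. Exponential moments of all orders do not suffice, even for the generator $\alpha|z|^2$ and $\xi\le0$. We also find the exact conditions for the martingale property of the Girsanov density, and for measure solutions to coincide with the usual classical ones.
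\end{abstract}

\section*{Introduction}

In a complete market, a change of measure removes the drift of the prices, and claims are then priced by conditioning. Ankirchner, Imkeller and Popier \cite{AIP} carried this idea over to the BSDE
\begin{equation}\label{BSDE}
Y_t=\xi-\int_t^TZ_s\,dW_s+\int_t^Tf(s,Y_s,Z_s)\,ds,\qquad t\in[0,T].
\end{equation}
If $f=z\cdot g$, the generator is the drift belonging to the density
\[
V=\exp\Big(M-\frac12\langle M\rangle\Big),\qquad M=\int_0^\cdot g(s,Y_s,Z_s)\,dW_s .
\]
One speaks of a \emph{measure solution} if $\Q=V_T\cdot\Pb$ is a probability measure and $Y=\E^\Q(\xi|\F_\cdot)$.

The main theorem of \cite{AIP} says that for quadratic $f$ and bounded $\xi$, the bounded solutions of Kobylanski \cite{Ko} are measure solutions. Fromm, Imkeller and Zhang \cite{FIZ} obtained measure solutions for generators with random bounds of BMO type, again for bounded $\xi$. Classical solutions, on the other hand, only need exponential moments (Briand, Hu \cite{BH06,BH08}). For $f=\alpha z^2$, Section 2 of \cite{AIP} shows that $V$ is a martingale if $\xi$ is exponentially integrable and bounded on one side, and asks about the two-sided case. Later results on changes of measure do not cover this question. Delbaen, Hu and Richou \cite{DHR} work with the gradient of a convex generator, here the drift $2\alpha Z$. Mocha and Westray \cite{MW} prove, under exponential moments of all orders, that the stochastic exponential of $\theta\int Z\,dW$ is a martingale for $|\theta|>\alpha$. Measure solutions require the endpoint $\theta=\alpha$.

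In this paper we find the exact integrability conditions for all generators with $|g|\le\kappa+\alpha|z|$. Our main result, Theorem \ref{main}, concerns conditions $\E\exp(\alpha^2\La(\xi)/2)<\infty$, with $\La$ subject to a growth and monotonicity assumption. Such a condition makes the Briand--Hu solutions measure solutions if and only if Brownian motion stopped on leaving $\{(t,x):\La(x)<t\}$ is uniformly integrable. If this criterion fails, then for one of the generators $\pm\alpha|z|^2$ and a suitable $\xi$ there is no measure solution at all. For example,
\[
\E\exp(\lambda\xi^2)<\infty\quad\text{suffices if and only if}\quad \lambda>\frac{\alpha^2}{2\nu^2}\approx0.2927\,\alpha^2,
\]
where $\nu$ is the positive solution of $e^{\nu^2/2}=\nu\int_0^\nu e^{s^2/2}ds$. For $\xi$ bounded on one side, the right scale is $\lambda\xi^2/\log\log|\xi|$, and the condition is $\lambda\ge\alpha^2/4$. The martingale property of $V$ alone is decided by Kolmogorov's test. Finally, measure solutions are \emph{exactly} the Briand--Hu solutions if and only if $\int_{|x|>1}\La(x)^{-1/2}dx<\infty$.

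So the question of \cite{AIP} has a negative answer under exponential moments. Our examples also show that Theorems 2.1 and 2.2 of \cite{AIP} have to be read as statements on $V$ only. Their proofs do not address the identity $Y=\E^\Q(\xi|\F_\cdot)$, and it can fail under their hypotheses.

The idea of the proof is that, under $\Q$, the process $Y$ is a Brownian motion run with the clock $A=\int|Z|^2ds$. Until the clock shows $t$, the change of measure essentially multiplies probabilities by at most $e^{\alpha^2t/2}$. Therefore $Y$ is very unlikely to visit points with $\La(x)>t$ by then. We take from \cite{AIP} the explosion criterion for $V$ and the device of building examples from first passage times. The combination of explosion arguments with lower functions of Brownian motion is known from refinements of Novikov's condition, see \cite{KS,CS,Ruf}. Those are conditions on $M$ and $\langle M\rangle$, whereas ours bear on the law of $\xi$. The computation for square root boundaries goes back to Breiman \cite{Br} and Shepp \cite{Sh}, and $\nu$ is the best constant in Davis' inequality $\E|B_S|\le\nu\,\E\sqrt S$ \cite{Da}.

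The material is arranged as follows. Section \ref{s1} contains the definitions and the main theorem. In Section \ref{s2} we show that the Brownian criterion is stable under small enlargements of the domain. Section \ref{s3} proves the main theorem and the criterion for $V$. Explicit thresholds are computed in Section \ref{s4}, and Section \ref{s5} deals with uniqueness.

\section{Measure solutions: Definition and main result}\label{s1}

Let $T>0$, let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\F,\Pb)$ with augmented natural filtration $(\F_t)_{t\le T}$, and let $\F=\F_T$. We fix $\alpha>0$. The letters $c,C$ stand for positive constants that may change from line to line.

{\flushleft\bf Assumption (H1):}
\begin{itemize}
\item[(i)] $f(s,y,z)=z\cdot g(s,y,z)$, where $g:\Omega\times[0,T]\times\R\times\R^d\to\R^d$ is measurable for the product of the predictable and Borel $\sigma$-fields;
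\item[(ii)] $|g(s,y,z)|\le\kappa+\alpha|z|$ for some constant $\kappa\ge0$.
\end{itemize}
For $f=\pm\alpha|z|^2$ we always take $g=\pm\alpha z$. A \emph{classical solution} is a predictable pair $(Y,Z)$ satisfying (\ref{BSDE}), with $Y$ continuous and $A_T<\infty$, where $A=\int_0^\cdot|Z_s|^2ds$. With $M$ and $V$ as in the introduction, Minkowski's inequality gives
\begin{equation}\label{bracket}
\langle M\rangle_t\le\big(\kappa\sqrt T+\alpha\sqrt{A_t}\big)^2 .
\end{equation}
The pair $(-Y,-Z)$ solves the BSDE given by $-\xi$ and $g(s,-y,-z)$, with the same $V$. We refer to this symmetry as \emph{reflection}.

\begin{defi}
A classical solution is a \emph{measure solution} if
\begin{itemize}
\item[\rm(M1)] $\E V_T=1$, and
\item[\rm(M2)] $Y$ is a martingale on $[0,T]$ under $\Q=V_T\cdot\Pb$.
\end{itemize}
\end{defi}

This is Definition 1.1 of \cite{AIP} with $\Q$ equivalent to $\Pb$, as in the theorems of that paper and in \cite{FIZ}. Indeed, by martingale representation and Girsanov's theorem, $V_T\cdot\Pb$ is the only equivalent measure under which $W-\int g(s,Y_s,Z_s)ds$ can be a Brownian motion.

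Even for $\xi=0$ and $f=0$ there are many classical solutions, so a class has to be specified.

\begin{defi}
A classical solution is \emph{regular from above} if $e^{\gamma Y}$ is of class (D) for some $\gamma>2\alpha$, \emph{regular from below} if the same holds for $-Y$, and \emph{regular} if both hold.
\end{defi}

Briand and Hu \cite[Theorem 2]{BH06} proved the following. If $f$ is continuous in $(y,z)$, $|f|\le C+\frac\gamma2|z|^2$ and $\E e^{\gamma|\xi|}<\infty$, there is a solution with $e^{\gamma|Y_t|}\le C'\,\E(e^{\gamma|\xi|}|\F_t)$. Hence regular solutions exist for continuous generators satisfying (H1) whenever $\xi$ has exponential moments of all orders.

For $f=\alpha|z|^2$ the process $e^{2\alpha Y}$ is a local martingale. So a solution that is regular from above must be the \emph{explicit solution}
\[
Y_t=\frac1{2\alpha}\log\E(e^{2\alpha\xi}|\F_t).
\]
By Jensen's inequality this solution is regular if $\xi$ has all exponential moments.

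We describe the two tails of $\xi$ by continuous functions $\psi_+,\psi_-:[0,\infty)\to[0,\infty)$.

{\flushleft\bf Assumption (H2):}
\begin{itemize}
\item[(i)] each of $\psi_\pm$ is either identically zero or positive on $(0,\infty)$, and they are not both zero;
\item[(ii)] for some $p\in(\frac13,\frac12)$ and $q=1-p$, the functions $t^{-p}\psi_\pm(t)$ are nondecreasing, and $\psi_\pm(t)=O(t^q)$ as $t\to\infty$.
\end{itemize}
This assumption is in force throughout. Put
\[
I_t=(-\psi_-(t),\psi_+(t)),\qquad \La(x)=\inf\{t\ge0:-\psi_-(t)\le x\le\psi_+(t)\}.
\]
On $(0,\infty)$ the function $\La$ is the inverse of $\psi_+$, or equals $\infty$ if $\psi_+\equiv0$, and similarly on $(-\infty,0)$. Note that $|x|\le C(1+\La(x))^q$. Our integrability condition is
\begin{equation}\label{int}
\E\exp\Big(\frac{\alpha^2}2\La(\xi)\Big)<\infty .
\end{equation}
It implies the following two conditions, which also allow for bounded perturbations: for some $c_0\ge0$,
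\[
(\mathrm I_+)\quad\E\exp\Big(\frac{\alpha^2}2\La\big((\xi-c_0)^+\big)\Big)<\infty,\qquad
(\mathrm I_-)\quad\E\exp\Big(\frac{\alpha^2}2\La\big(-(\xi+c_0)^-\big)\Big)<\infty .
\]
Together they give $\xi$ exponential moments of all orders. If $\psi_+\equiv0$, then $(\mathrm I_+)$ says that $\xi$ is bounded above.

Under $P_{s,x}$, let $B$ be a real Brownian motion starting at time $s$ from $x$, and let $\tau=\inf\{t\ge s:B_t\notin I_t\}$. For $x_0\in I_1$ consider the condition
\[
(\mathrm U)\qquad (B_{t\wedge\tau})_{t\ge1}\ \text{ is uniformly integrable under }P_{1,x_0}.
\]
It does not depend on $x_0$ (Corollary \ref{shrink}).

\begin{thm}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] Condition {\rm(U)} holds.
\item[\rm(b)] If $f$ satisfies {\rm(H1)} and $\xi$ satisfies $(\mathrm I_+)$ and $(\mathrm I_-)$, then every regular classical solution is a measure solution. In particular, a measure solution exists if $f$ is continuous in $(y,z)$.
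\item[\rm(c)] For $f=\alpha|z|^2$ and every $\xi$ satisfying (\ref{int}), the explicit solution is a measure solution.
\item[\rm(d)] For each of the generators $\pm\alpha|z|^2$ and every $\xi$ satisfying (\ref{int}), there is at least one measure solution.
\end{itemize}
\end{thm}

{\flushleft\bf Remark:} Assumption (H2) plays the role of the monotonicity assumptions in the classical integral tests. Only the behaviour at infinity matters for (\ref{int}). Where it is finite, $\La$ may grow like any power between $|x|^{3/2+\eps}$ and $|x|^{3-\eps}$, and all our thresholds lie well inside this range. Positive results pass to larger functions $\La$, and counterexamples to smaller ones. We make no claim for functions that are reached neither by (H2) nor by such a comparison.

\section{Brownian motion between expanding boundaries}\label{s2}

This section does not involve the BSDE. We first express uniform integrability by occupation times. For $K>0$ let $h_K(x)=K^{-1}1_{\{K\le|x|\le2K\}}$. Let $\chi_K$ be the $C^1$ function that vanishes on $[-K,K]$ and has second derivative $h_K$. Then
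\begin{equation}\label{chi}
(|x|-2K)^+\le\chi_K(x)\le(|x|-K)^+ .
\end{equation}
For $K\ge|x|$ and a bounded stopping time $S\ge s$, It\^o's formula gives
\begin{equation}\label{occ}
E_{s,x}\,\chi_K(B_S)=\frac12E_{s,x}\int_s^Sh_K(B_t)\,dt .
\end{equation}
Thus (U) is equivalent to $E_{1,x_0}\int_1^\tau h_K(B_t)dt\to0$ as $K\to\infty$.

The event that $B_t<\psi(t)$ for all large $t$ is a tail event. Its probability is $0$ or $1$ and does not depend on the starting point. As usual, $\psi$ is called a \emph{lower function} in the first case and an \emph{upper function} in the second.

Fix $r>0$ and consider the enlarged intervals
\[
J_t=\big(-\psi_-(t+rt^{2/3})-r,\ \psi_+(t+rt^{2/3})+r\big).
\]
The next lemma maps them back into the original ones at a bounded cost.

\begin{lem}\label{transf}
There are $r'>r$, $b\in\R$ and an integer $k_0\ge1$ such that, with $\phi(t)=t+r't^{2/3}$ and $a=\sqrt{\phi'}$, the following holds.
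\begin{itemize}
\item[\rm(i)] For $t\ge k_0$ we have $1\le a(t)\le2$ and
\[
a(t)J_t+b\subset\big(-\psi_-(\phi(t))+1,\ \psi_+(\phi(t))-1\big).
\]
\item[\rm(ii)] Let $t>k\ge k_0$, let $B$ start at time $\phi(k)$ from $a(k)y+b$, and put $\widetilde B_s=(B_{\phi(s)}-b)/a(s)$. The law of $\widetilde B$ on $[k,t]$ has a density with respect to $P_{k,y}$. On the paths $w$ with $|w_s|\le ls^q$ for $k\le s\le t$, this density is bounded below by a positive constant that depends on $l$, but not on $k,t,y$.
\item[\rm(iii)] If $\psi_+$ is a lower function, so is $t\mapsto\sup J_t$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $p>1/3$, we can choose $r'$ with $p(r'-r)>r'/3$. Let $b=2r+1$ if $\psi_-\equiv0$, $b=-2r-1$ if $\psi_+\equiv0$, and $b=0$ otherwise. This settles the inclusion on a side where the boundary vanishes. If $\psi\in\{\psi_+,\psi_-\}$ is positive and $t'=t+rt^{2/3}$, then (H2) gives
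\[
\psi(\phi(t))-a(t)\psi(t')\ge\Big[\Big(\frac{\phi(t)}{t'}\Big)^p-a(t)\Big]\psi(t')
=\Big[p(r'-r)-\frac{r'}3+o(1)\Big]t^{-1/3}\psi(t').
\]
This tends to infinity because $\psi(t')\ge\psi(1)t^p$, and (i) follows.

(ii) We have $d\widetilde B_s=dB'_s+\mu(s)\widetilde B_s\,ds$ with a Brownian motion $B'$ and $\mu=-a'/a$. By Girsanov's theorem and integration by parts, the logarithm of the density is
\[
\frac12\big[\mu(s)w_s^2\big]_k^t-\frac12\int_k^t\big((\mu'(s)+\mu(s)^2)w_s^2+\mu(s)\big)\,ds .
\]
Here $\mu(s)=O(s^{-4/3})$ and $\mu'(s)=O(s^{-7/3})$. Since $2q<4/3$, the expression is uniformly bounded on the paths in question.

(iii) Suppose $\sup J_t$ is an upper function. As $q>1/2$, the law of the iterated logarithm provides $k\ge k_0$, $y$ and $l$ such that the event
\[
\{w_t<\sup J_t\text{ and }|w_t|\le lt^q\text{ for all }t\ge k\}
\]
has positive $P_{k,y}$-probability. Letting $t\to\infty$ in (ii), it has positive probability for $\widetilde B$ as well. By (i), $\psi_+$ is an upper function.
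\end{proof}

We shall have to restart the Brownian motion at late times. For this we need a crude lower bound on the density $D(t,\cdot)$ of $B_t$ on $\{\tau>t\}$ under $P_{1,x_0}$.

\begin{lem}\label{density}
There is $C$ such that $D(2s,x)\ge\exp(-Cs^{1-2p})$ for all $s\ge1$ and all $x\in I_s$ at distance at least $1$ from the endpoints of $I_s$.
\end{lem}

\begin{proof}
The transition density in time $u$ of Brownian motion killed on leaving an interval of length $\ell$ is at least
\[
c\,\ell^{-3}\,\mathrm{dist}(x)\,\mathrm{dist}(y)\exp\big(-C(u/\ell^2+\ell^2/u)\big),
\]
where dist is the distance from the endpoints and $c,C$ are universal. By scaling it suffices to consider one value of $\ell$. The bound then follows from \cite[Theorem 1]{MS} for bounded $u$, and from the eigenfunction expansion for large $u$.

Choose $\delta\in(0,1]$ with $[x_0-2\delta,x_0+2\delta]\subset I_1$. Put $I^*=[x_0-\delta,x_0+\delta]$ and $\pi(s)=P_{1,x_0}(\tau>s,\ B_s\in I^*)$. We apply the bound to the interval $I_s$ with $u=s$. We have $cs^p\le\ell\le Cs^q$ and $2q-1=1-2p$, and $I_s\subset I_t$ for $t\ge s$. Hence
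\[
D(2s,x)\ge\pi(s)\exp(-Cs^{1-2p})
\]
for all $x\in I_s$ at distance at least $\delta$ from the endpoints. Integrating over $I^*$ gives $\pi(2s)\ge\pi(s)\exp(-Cs^{1-2p})$. As $\pi$ is bounded away from zero on $[1,2]$, iteration yields $\pi(s)\ge\exp(-Cs^{1-2p})$, and the claim follows.
\end{proof}

Let $\zeta$ be the first time at which $B_t\notin J_t$, and put
\[
v_K(s,x)=E_{s,x}\int_s^\zeta h_K(B_t)\,dt .
\]

\begin{pr}\label{stable}
Suppose {\rm(U)} holds for some $x_0\in I_1$. Then there are a constant $C$ and a function $\eps(K)\to0$ such that, for all large $K$ and all integers $k\ge1$,
\[
\sup_xv_K(k,x)\le\eps(K)\exp(Ck^{1-2p}).
\]
\end{pr}

\begin{proof}
Let $h_K^*(x)=K^{-1}1_{\{K/2\le|x|\le8K\}}$ and $u_K(s,x)=E_{s,x}\int_s^\tau h_K^*(B_t)dt$. Since $h_K^*\le h_{K/2}+h_K+2h_{2K}+4h_{4K}$, condition (U) gives $u_K(1,x_0)\to0$. Since $I_t$ increases with $t$, the function $u_K(s,x)$ is nondecreasing in $s$.

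Let $k\ge k_0$, $y\in J_k$ and $K\ge2|b|$. A path that stays in the intervals $J_s$ satisfies $|w_s|\le ls^q$ for a fixed $l$. So by Lemma \ref{transf}(ii), up to a constant factor we may replace $B$ by $\widetilde B$ in
\[
v_K(k,y)=\int_k^\infty E_{k,y}\big(h_K(B_t);\ B_s\in J_s\text{ for }k\le s\le t\big)\,dt .
\]
By Lemma \ref{transf}(i), $\widetilde B_s\in J_s$ implies $B_{\phi(s)}\in I_{\phi(s)}$, and $h_K(\widetilde B_t)\le h_K^*(B_{\phi(t)})$. Using $\phi'\ge1$ we get
\[
v_K(k,y)\le Cu_K\big(\phi(k),a(k)y+b\big)\le Cu_K\big(2\phi(k),a(k)y+b\big).
\]
Lemma \ref{density} applies to the points $a(k)y+b$, with $s=\phi(k)$. Together with the Markov property it gives
\[
\int_{J_k}v_K(k,y)\,dy\le e^{Ck^{1-2p}}\int D(2\phi(k),x)\,u_K(2\phi(k),x)\,dx\le e^{Ck^{1-2p}}u_K(1,x_0).
\]
For arbitrary $k\ge1$ put $k'=\max(k+1,k_0)$. The Gaussian density with variance $k'-k$ is bounded by $1$. Therefore
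\[
v_K(k,x)\le\frac{k'-k}K+\int_{J_{k'}}v_K(k',y)\,dy,
\]
which completes the proof.
\end{proof}

The counterexamples will be built on the slightly smaller boundaries $\hat\psi_\pm$ defined by
\[
\hat\psi_\pm(t+t^{2/3})=\psi_\pm(t).
\]
They satisfy (H2), because $t/(t+t^{2/3})$ is increasing. The corresponding objects are denoted by $\hat I_t$, $\hat\tau$ and $\hat\La=\La+\La^{2/3}$.

\begin{co}\label{shrink}
Condition {\rm(U)} does not depend on $x_0$. If it fails for $\psi_\pm$, it fails for $\hat\psi_\pm$. If $\psi_+$ or $\psi_-$ is an upper function, so is $\hat\psi_+$ or $\hat\psi_-$, respectively.
\end{co}

\begin{proof}
The first assertion follows from Proposition \ref{stable} with $k=1$, since $I_t\subset J_t$. Next, $I_t$ is contained in the enlargement of $\hat I_t$ with $r=1$. So the other two follow from Proposition \ref{stable} and Lemma \ref{transf}(iii), applied to $\hat\psi_\pm$.
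\end{proof}

\section{Measure and non-measure solutions for unbounded terminal variables}\label{s3}

\subsection{Local changes of measure}

Let $(Y,Z)$ be a classical solution for a generator satisfying (H1). For $k>0$ put $\sigma_k=T\wedge\inf\{t:A_t\ge k\}$. By (\ref{bracket}), $\Q^n=V_{\sigma_n}\cdot\Pb$ is a probability measure. Since $\sigma_n=T$ on $\{A_T<n\}$, we have
\begin{equation}\label{expl}
1\ge\E V_T\ge1-\Q^n(A_T\ge n).
\end{equation}

\begin{lem}\label{holder}
Let $\sigma\le\sigma_k$ be a stopping time, $F\in\F_\sigma$ and $\eps>0$. Then
\[
\E(V_\sigma1_F)\le\Pb(F)^{\eps/(1+\eps)}\exp\Big(\frac\eps2\big(\kappa\sqrt T+\alpha\sqrt k\big)^2\Big).
\]
\end{lem}

\begin{proof}
The process $V^{1+\eps}$ is the product of the stochastic exponential of $(1+\eps)M$ and $\exp(\frac12\eps(1+\eps)\langle M\rangle)$. Now use (\ref{bracket}) and H\"older's inequality.
\end{proof}

Under $\Q^n$ the process $Y_{\cdot\wedge\sigma_n}$ is a martingale with quadratic variation $A_{\cdot\wedge\sigma_n}$. We apply the Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{RY}. On an extension of the space there are a filtration $(\mathcal G_t)$ and a $(\mathcal G_t)$-Brownian motion $\beta$, starting from $Y_0$, such that $Y_t=\beta_{A_t}$ for $t\le\sigma_n$. Moreover $S=A_T\wedge n$ is a $(\mathcal G_t)$-stopping time. For integers $k\ge2$ define the $\mathcal G_k$-measurable events
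\begin{align*}
F_k^+&=\{\beta_t\ge\sup J_t\text{ for some }t\in[k-1,k]\text{ with }t\le S\},\\
F_k^-&=\{\beta_t\le\inf J_t\text{ for some }t\in[k-1,k]\text{ with }t\le S\}.
\end{align*}

\begin{lem}\label{bad}
Suppose that $(Y,Z)$ is regular from above and that $(\mathrm I_+)$ holds. If $r$ is large enough, then
\[
\Q^n(F_k^+)\le C\exp(-ck^{1/3}),\qquad k\ge2,
\]
with $r,c,C$ independent of $n$. The same holds for $F_k^-$ under regularity from below and $(\mathrm I_-)$.
\end{lem}

\begin{proof}
By reflection it suffices to treat $F_k^+$. Subtracting $c_0$ from $\xi$ and $Y$ preserves (H1) and only affects $r$, so let $c_0=0$. Choose $\gamma>2\alpha$ such that $e^{\gamma Y}$ is of class (D), and $c_1\ge0$ such that $f\le c_1+\frac\gamma2|z|^2$. By It\^o's formula,
\[
\Gamma_t=\exp\big(\gamma Y_t-\gamma c_1(T-t)\big)
\]
is a local submartingale. Being of class (D), it is a submartingale. Put $r_0=c_1T+1/\gamma$. For $x\ge0$, Doob's inequality for $(e^{-\gamma x}\Gamma-1)^+$ gives
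\[
\Pb\Big(\sup_tY_t\ge x+r_0\Big)\le\E(e^{\gamma\xi};\ \xi>x).
\]
Take $x=\psi_+(u)$ with $u\ge1$. On $\{\xi>x\}$ we have $\La(\xi)\ge u$ and $\xi\le C\La(\xi)^q$. So $(\mathrm I_+)$ implies
\begin{equation}\label{tail}
\Pb\Big(\sup_tY_t\ge\psi_+(u)+r_0\Big)\le C\sup_{v\ge u}e^{Cv^q-\alpha^2v/2}\le\exp\Big(-\frac{\alpha^2}2u+Cu^q\Big).
\end{equation}

Now let $r\ge\max(3,r_0)$ and $u=k+k^{2/3}$. Then $\sup J_t\ge\psi_+(u)+r_0$ for $t\in[k-1,k]$. Hence on $F_k^+$ the process $Y$ reaches $\psi_+(u)+r_0$ by time $\sigma_k\wedge\sigma_n$. Lemma \ref{holder} with $\eps=\frac12k^{-1/3}$, so that $u=(1+2\eps)k$, and (\ref{tail}) give
\[
\log\Q^n(F_k^+)\le\frac{\alpha^2}2\eps k\Big(1-\frac{1+2\eps}{1+\eps}\Big)+Ck^{q-1/3}
\le-\frac{\alpha^2}{12}k^{1/3}+Ck^{q-1/3}.
\]
Since $q<2/3$, the claim follows.
\end{proof}

\subsection{Existence of measure solutions}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(a)}$\Rightarrow${\rm(b)}]
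Choose $r$ so that both parts of Lemma \ref{bad} apply. Let $F_1$ be the whole space, and let $F_k=F_k^+\cup F_k^-$ for $k\ge2$. Put $\zeta_k=\inf\{t\ge k:\beta_t\notin J_t\}$.

Given $t\in(0,S]$, let $k$ be the largest index not exceeding $\lceil t\rceil$ for which $F_k$ occurs. Either $t\in(k-1,k]$, or $t>k$ and $\beta_s\in J_s$ for all $s\in[k,t]$. In both cases $t\in[k-1,\zeta_k]$. Consequently
\[
\int_0^Sh_K(\beta_t)\,dt\le\sum_{k\ge1}1_{F_k}\int_{k-1}^{\zeta_k}h_K(\beta_t)\,dt .
\]
We take expectations, using the Markov property at time $k$, Lemma \ref{bad} and Proposition \ref{stable}. With (\ref{chi}) and (\ref{occ}) we obtain, for large $K$,
\begin{equation}\label{ui}
\E^{\Q^n}\big(|Y_{\sigma_n}|-2K\big)^+\le C\sum_{k\ge1}e^{-ck^{1/3}}\Big(\frac1K+\eps(K)e^{Ck^{1-2p}}\Big)=:\eps_1(K).
\end{equation}
The series converges because $1-2p<1/3$. So $\eps_1(K)\to0$, and $\eps_1$ does not depend on $n$.

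On $\{A_T\ge n\}$ we have $Y_{\sigma_n}=\beta_n$. Therefore
\[
\Q^n(A_T\ge n)\le\eps_1(K)+\Q^n(|\beta_n|\le2K+1)\le\eps_1(K)+\frac{2K+1}{\sqrt n}.
\]
Letting first $n$ and then $K$ tend to infinity in (\ref{expl}) proves (M1).

The measure $\Q$ agrees with $\Q^n$ on $\F_{\sigma_n}$. By (\ref{ui}), the variables $Y_{\sigma_n}$ are uniformly integrable under $\Q$, so they converge to $\xi$ in $L^1(\Q)$. Passing to the limit in $Y_{t\wedge\sigma_n}=\E^\Q(Y_{\sigma_n}|\F_t)$ proves (M2).
\end{proof}

Statement (b) implies (c) and (d), since the explicit solution and its reflection are regular. It remains to show that (c) and (d) fail when (U) does.

\subsection{BSDEs without measure solution}

As in \cite[Section 2.2]{AIP}, we compress an infinite time horizon into a finite one. Given $s\ge1$ and $x\in\R$, put
\[
\vartheta(t)=s+\log\frac{T/2}{T-t},\qquad
X_{\vartheta(t)}=x+\int_{T/2}^t\frac{dW^1_u}{\sqrt{T-u}}-\alpha(\vartheta(t)-s),\qquad \frac T2\le t<T .
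\]
Then $X$ is a Brownian motion with drift $-\alpha$ that starts at time $s$ from $x$ and is independent of $\F_{T/2}$. Let $S\ge s$ be an a.s.\ finite stopping time of the time-changed filtration. Let $(Y_t,Z_t)=(x,0)$ for $t<T/2$, and afterwards
\begin{equation}\label{ex}
Y_t=X_{\vartheta(t)\wedge S},\qquad Z_t=(T-t)^{-1/2}1_{\{\vartheta(t)<S\}}\,e_1 .
\end{equation}
This is a classical solution for $f=\alpha|z|^2$ and $\xi=X_S$. We write $\hat\tau$ also for the time at which $X$ leaves the intervals $\hat I_t$.

\begin{lem}\label{example}
{\rm(i)} If $S$ is a stopping time of $X$ itself, then for nonnegative functionals $\Phi$,
\begin{equation}\label{CM}
\E\big(V_T\,\Phi(X_{\cdot\wedge S})\big)=E_{s,x}\big(\Phi(B_{\cdot\wedge S});\ S<\infty\big).
\end{equation}
In this case (\ref{ex}) is a measure solution if and only if $B_{\cdot\wedge S}$ is uniformly integrable under $P_{s,x}$.

{\rm(ii)} If $x\in\hat I_s$, then $\hat\tau<\infty$ $\Pb$-a.s. For every $S\le\hat\tau$, the variable $\xi=X_S$ satisfies (\ref{int}), and (\ref{ex}) is the explicit solution.
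\end{lem}

\begin{proof}
(i) We have $V_T=\exp(\alpha(X_S-x)+\frac{\alpha^2}2(S-s))$, so (\ref{CM}) is the Cameron--Martin formula. Thus (M1) means $P_{s,x}(S<\infty)=1$. This is implied by uniform integrability, since Brownian paths do not converge. Under (M1), $Y$ is a $\Q$-martingale on $[0,T)$ and has the law of a deterministic time change of $B_{\cdot\wedge S}$. So (M2) amounts to uniform integrability.

(ii) The Gaussian tail bound gives, for large $t$,
\[
\Pb(\hat\tau>t)\le\Pb\big(X_t\ge-\hat\psi_-(t)\big)\le\exp\Big(-\frac{\alpha^2}2t+Ct^q\Big).
\]
Moreover $\La(\xi)+\La(\xi)^{2/3}=\hat\La(X_S)\le\hat\tau$. Hence
\[
\Pb(\La(\xi)>t)\le\exp\Big(-\frac{\alpha^2}2(t+t^{2/3})+Ct^q\Big),
\]
and (\ref{int}) follows because $q<2/3$. Finally $\sup_t|Y_t|\le C\hat\tau^q$ has all exponential moments, so the solution is regular.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
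Assume that (U) fails, and fix $x_0\in\hat I_1$. By Corollary \ref{shrink}, $B_{\cdot\wedge\hat\tau}$ is not uniformly integrable under $P_{1,x_0}$. Lemma \ref{example} with $(s,x)=(1,x_0)$ and $S=\hat\tau$ shows that (c) fails. To refute (d) we must also exclude irregular measure solutions. We distinguish two cases.

\smallskip
\emph{Case 1: $B_{\cdot\wedge\hat\tau}$ is not bounded in $L^1$.} Choose $n_j$ with $E_{1,x_0}|B_{\hat\tau\wedge n_j}|\ge2^j$. Let $N$ be $\F_{T/2}$-measurable with $\Pb(N=j)=2^{-j}$ for $j\ge1$. Take $(s,x)=(1,x_0)$ and $S=\hat\tau\wedge n_N$. Then $\xi=X_S$ satisfies (\ref{int}).

Suppose that $(Y',Z')$ is a measure solution for $\alpha|z|^2$ and $\xi$. On $\{N=j\}$ the variable $\xi$ is bounded. By (M2), $Y'$ is bounded on $\{N=j\}\times[T/2,T]$, and so is the process $Y$ of (\ref{ex}). There, $e^{2\alpha Y'}$ and $e^{2\alpha Y}$ are bounded martingales with the same terminal value. Hence $Y'=Y$ on $[T/2,T]$. In particular $Y'_{T/2}=x_0$, and (M2) gives $Y'=x_0$ on $[0,T/2]$. Thus $(Y',Z')=(Y,Z)$. But conditioning on $N$ and using (\ref{CM}) we find
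\[
\E(V_T|\xi|)=\sum_{j\ge1}2^{-j}E_{1,x_0}|B_{\hat\tau\wedge n_j}|=\infty,
\]
which contradicts (M2).

\smallskip
\emph{Case 2: $B_{\cdot\wedge\hat\tau}$ is bounded in $L^1$.} Let $T_0$ be the hitting time of $0$. We claim that for some $s\ge1$ and $x\in\hat I_s$, the process $B_{\cdot\wedge\hat\tau\wedge T_0}$ is not uniformly integrable under $P_{s,x}$. Otherwise the functions
\[
w_K(s,x)=\sup_{n\ge s}E_{s,x}\,\chi_K(B_{n\wedge\hat\tau\wedge T_0})\le|x|
\]
tend to zero pointwise as $K\to\infty$. Put $S_0=1$, and let $S_{j+1}$ be the first time at which $|B|=1$ after the first zero following $S_j$. By Doob's upcrossing inequality for $|B_{\cdot\wedge\hat\tau}|$, we have $\sum_jP_{1,x_0}(S_j<\hat\tau)<\infty$. For $K>\max(1,|x_0|)$, the process $\chi_K(B)$ vanishes except between some $S_j$ and the next zero. So the strong Markov property gives
\[
\sup_nE_{1,x_0}\,\chi_K(B_{n\wedge\hat\tau})\le\sum_{j\ge0}E_{1,x_0}\big(w_K(S_j,B_{S_j});\ S_j<\hat\tau\big).
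\]
The right side tends to zero by dominated convergence. By (\ref{chi}), $B_{\cdot\wedge\hat\tau}$ would be uniformly integrable. This contradiction proves the claim.

Take such a point $(s,x)$; clearly $x\ne0$. If $x<0$, let $S=\hat\tau\wedge T_0$. Then $\xi=X_S\le0$ satisfies (\ref{int}). Any measure solution for $\alpha|z|^2$ is nonpositive by (M2), hence regular from above, hence equal to (\ref{ex}). By Lemma \ref{example}(i), this is not a measure solution. If $x>0$, reflection gives the same conclusion for $-\alpha|z|^2$ and a nonnegative $\xi$.
\end{proof}

\subsection{The martingale property of the density}

For (M1) alone it is enough to control one tail of $\xi$.

\begin{thm}\label{girsanov}
{\rm(i)} Let $\psi_+$ be a lower function. If {\rm(H1)} and $(\mathrm I_+)$ hold, then every solution that is regular from above satisfies {\rm(M1)}. The same is true for $\psi_-$, $(\mathrm I_-)$ and regularity from below.

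{\rm(ii)} If $\psi_+$ and $\psi_-$ are both upper functions, there is $\xi$ satisfying (\ref{int}) for which the explicit solution violates {\rm(M1)}.
\end{thm}

\begin{proof}
(i) For integers $1\le m<n$,
\[
\Q^n(A_T\ge n)\le\sum_{k>m}\Q^n(F_k^+)+P_{0,Y_0}\big(B_t<\sup J_t\text{ for }m\le t\le n\big).
\]
As $n\to\infty$, the last term tends to zero by Lemma \ref{transf}(iii). By Lemma \ref{bad} the sum is small for large $m$, uniformly in $n$. Now use (\ref{expl}). The second assertion follows by reflection.

(ii) By Corollary \ref{shrink}, almost surely $B_t\in\hat I_t$ for all large $t$. So $P_{s,x}(\hat\tau=\infty)>0$ for some $s\ge1$ and $x\in\hat I_s$. Lemma \ref{example} with $S=\hat\tau$ gives $\E V_T=P_{s,x}(\hat\tau<\infty)<1$.
\end{proof}

{\flushleft\bf Remark:} The zero function is a lower function. So (i) contains the martingale property of $V$ proved in \cite[Theorems 2.1 and 2.2]{AIP}, now for all generators satisfying (H1). Part (ii), with $\psi_\pm(t)=t^{3/5}$, shows that the range $|\theta|>\alpha$ in the theorem of Mocha and Westray \cite{MW} cannot be extended to $\theta=\alpha$.

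\section{Explicit thresholds}\label{s4}

\subsection{Terminal variables with Gaussian moments}

For $x>0$ let
\[
\Theta(x)=\frac{e^{x^2/2}}x-\int_0^xe^{s^2/2}ds .
\]
We have $\Theta'(x)=-e^{x^2/2}/x^2$. So $\Theta$ decreases from $+\infty$ to $-\infty$, and its zero is $\nu=1.3069\ldots$

\begin{co}\label{gauss}
Let $\lambda_\pm>0$ and $c_\pm=\alpha/\sqrt{2\lambda_\pm}$, and consider terminal variables with
\begin{equation}\label{gaussint}
\E\exp\big(\lambda_+(\xi^+)^2+\lambda_-(\xi^-)^2\big)<\infty .
\end{equation}
If $\Theta(c_+)+\Theta(c_-)>0$, then under {\rm(H1)} every regular solution is a measure solution. Otherwise there is $\xi$ satisfying (\ref{gaussint}) for which the BSDE with generator $\alpha|z|^2$ has no measure solution. For $\lambda_+=\lambda_-=\lambda$, the first case occurs if and only if $\lambda>\alpha^2/(2\nu^2)$.
\end{co}

\begin{proof}
Condition (\ref{gaussint}) is (\ref{int}) for $\psi_\pm(t)=c_\pm\sqrt t$. We test (U) with $x_0=0$. For $\eta\in\R$, the concave function
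\[
H(x)=e^{x^2/2}-x\int_0^xe^{s^2/2}ds+\eta x
\]
solves $H''-xH'+H=0$. Hence $\sqrt t\,H(B_t/\sqrt t)$ is a local martingale. It is bounded up to time $\tau\wedge n$, so
\begin{equation}\label{optional}
E_{1,0}\Big[\sqrt{\tau\wedge n}\;H\Big(\frac{B_{\tau\wedge n}}{\sqrt{\tau\wedge n}}\Big)\Big]=1 .
\end{equation}
Note that $H(\pm c_\pm)=c_\pm(\Theta(c_\pm)\pm\eta)$.

If $\Theta(c_+)+\Theta(c_-)>0$, choose $\eta$ so that both values are positive. Then $H$ is bounded away from zero on $[-c_-,c_+]$, and (\ref{optional}) gives $E_{1,0}\sqrt\tau<\infty$. As $|B_{t\wedge\tau}|\le C\sqrt\tau$, condition (U) holds.

If $\Theta(c_+)+\Theta(c_-)=0$, choose $\eta$ so that both values vanish. Under (U) we would have $\tau<\infty$ and $E_{1,0}\sqrt\tau\le CE_{1,0}|B_\tau|<\infty$. Dominated convergence in (\ref{optional}) would then give $0=1$. So (U) fails. If the sum is negative, decrease $c_+$ until it is zero. This decreases $\tau$, so (U) fails here too.

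It remains to see that the counterexample has the generator $+\alpha|z|^2$. If $B_{\cdot\wedge\hat\tau}$ is bounded in $L^1$, then $\hat\tau<\infty$ and $|B_{\hat\tau}|\ge c\sqrt{\hat\tau}$. Fatou's lemma then makes $\sqrt{\hat\tau}$ integrable, and $B_{\cdot\wedge\hat\tau}$ is uniformly integrable. So when (U) fails, we are in Case 1 of the proof of Theorem \ref{main}.
\end{proof}

\subsection{Terminal variables bounded on one side}

We recall Kolmogorov's test in dimension $m$ \cite[Section 4.12]{IM}. Suppose that $\psi(t)/\sqrt t$ increases to infinity. The modulus of an $m$-dimensional Brownian motion is eventually smaller than $\psi(t)$ with probability $1$ or $0$, according as
\[
K_m(\psi)=\int_1^\infty\Big(\frac{\psi(t)}{\sqrt t}\Big)^m e^{-\psi(t)^2/(2t)}\,\frac{dt}t
\]
is finite or infinite. In particular, the hypothesis of Theorem \ref{girsanov}(i) reads $K_1(\psi_+)=\infty$ for such functions.

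\begin{co}\label{oneside}
Let one of $\psi_\pm$ vanish, and let the other one, $\psi$, be such that $\psi(t)/\sqrt t$ increases to infinity. Then {\rm(U)} holds if and only if $K_3(\psi)=\infty$.

In particular, consider terminal variables that are bounded above or below and satisfy
\begin{equation}\label{loglog}
\E\exp\Big(\frac{\lambda\xi^2}{\log\log(e^e+|\xi|)}\Big)<\infty .
\end{equation}
If $\lambda\ge\alpha^2/4$, then under {\rm(H1)} every regular solution is a measure solution. If $0<\lambda<\alpha^2/4$, then for the generator $\alpha|z|^2$ there are variables satisfying (\ref{loglog}) of both of the following kinds: $\xi\le0$ with no measure solution, and $\xi\ge0$ for which the explicit solution is not a measure solution.
\end{co}

\begin{proof}
By symmetry let $\psi_-\equiv0$. Then $\tau<\infty$, and the nonnegative martingale $B_{\cdot\wedge\tau}$ is uniformly integrable if and only if $E_{1,x_0}(B_n;\tau>n)\to0$. Let $R$ be a three-dimensional Bessel process with $R_1=x_0$. It is the $h$-transform, with $h(x)=x$, of Brownian motion killed at $0$. Hence
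\[
E_{1,x_0}(B_n;\ \tau>n)=x_0\,P\big(R_t<\psi(t)\text{ for }1\le t\le n\big).
\]
For each $n>1$, the law of $R_n$ on the last event has a positive density on $(0,\psi(n))$. So the limit is positive if and only if $R_t<\psi(t)$ for all large $t$ with positive probability. This means $K_3(\psi)<\infty$.

For (\ref{loglog}) take $\La(x)=\frac{2\lambda}{\alpha^2}\,x^2/\log\log(e^e+|x|)$ on the unbounded side. Then (H2) holds, and $\psi(t)^2/t$ is increasing and equal to $\frac{\alpha^2}{2\lambda}\log\log t+O(1)$. For large $t$, the integrand of $K_m(\psi)$ is thus of the order
\[
(\log\log t)^{m/2}\,t^{-1}(\log t)^{-\alpha^2/(4\lambda)} .
\]
The integral diverges exactly when $\lambda\ge\alpha^2/4$, and Theorem \ref{main} applies. If $\psi_+\equiv0$, the counterexample to (d) comes from Case 2 with $x<0$, so it has the generator $\alpha|z|^2$. If $\psi_-\equiv0$, use the failure of (c).
\end{proof}

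{\flushleft\bf Remarks:}

1. The counterexamples in Corollary \ref{oneside} have exponential moments of all orders, and their explicit solutions satisfy (M1) by Theorem \ref{girsanov}. It is (M2) that fails.

2. For $f=\alpha|z|^2$ and $\xi\ge0$, we do not know whether some irregular solution is always a measure solution when the explicit one is not. This is why both signs appear in Theorem \ref{main}(d).

\section{Regularity and uniqueness of measure solutions}\label{s5}

For bounded $\xi$, every measure solution is bounded, so that measure solutions and bounded classical solutions are the same \cite[Corollary 1.1]{AIP}. An example with two measure solutions is given in \cite[Section 2.2]{AIP}; its terminal variable has exponential moments of finite order only. We now locate the transition. The integral that appears is familiar from first passage problems for one-sided boundaries, see Uchiyama \cite{Uc}.

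\begin{thm}\label{unique}
{\rm(i)} Suppose that $\int_1^\infty\La(x)^{-1/2}dx<\infty$. If {\rm(H1)} and $(\mathrm I_+)$ hold, then every measure solution is regular from above. In particular, there is at most one for $f=\alpha|z|^2$.

{\rm(ii)} If the integral diverges, there is $\xi\ge0$ satisfying (\ref{int}) for which the BSDE with generator $\alpha|z|^2$ has two different measure solutions.
\end{thm}

\begin{proof}
(i) We may assume $c_0=0$. If $\psi_+\equiv0$, then $Y\le0$ and there is nothing to prove. Otherwise put $m_t=\E(\exp(\frac{\alpha^2}2\La(\xi^+))|\F_t)$. We show that
\begin{equation}\label{apriori}
Y_t\le C(1+\log m_t)^q
\end{equation}
with a deterministic constant $C$. This gives $e^{\gamma Y}\le C_\gamma\,m$ for every $\gamma>0$, which is the assertion.

Let $t=0$ and $y=Y_0>0$. Let $\rho$ be the first zero of $Y$, or $T$ if there is none. By (M2),
\[
y=\E^\Q Y_\rho\le\int_0^\infty\Q(\xi>x,\ \rho=T)\,dx .
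\]
With $k=\La(x)/8$, the integrand is at most $\Q(A_\rho\ge k)+\Q(\xi>x,\ A_T<k)$.

Under $\Q$, the variable $A_\rho$ is at most the time a Brownian motion needs to get from $y$ to $0$. So the first term is at most $\min(1,3y\La(x)^{-1/2})$. By dominated convergence, its integral over $x$ is $o(y)$ as $y\to\infty$.

The event in the second term belongs to $\F_{\sigma_k}$, and its $\Pb$-probability is at most $m_0e^{-\alpha^2\La(x)/2}$. By Lemma \ref{holder} with $\eps=1$, this term is at most
\[
\min\big(1,\ C\sqrt{m_0}\,e^{-\alpha^2\La(x)/8}\big).
\]
Since $x\le C(1+\La(x))^q$, its integral is at most $C(1+\log m_0)^q$.

Altogether $y\le o(y)+C(1+\log m_0)^q$, where the constants and the function $o(y)$ depend only on $\alpha,\kappa,T,\La$. This proves (\ref{apriori}) for $t=0$. For general $t$ the same argument applies conditionally on $\F_t$, with $A-A_t$ and $V/V_t$ in place of $A$ and $V$. By continuity, (\ref{apriori}) holds for all $t$ simultaneously.

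(ii) For $x\ge0$ put $\La_1(x)=\max(\hat\La(x),x^2)$. We claim that $\int_1^\infty\La_1^{-1/2}dx=\infty$. If $\hat\La(x)\ge x^2$ for all large $x$, this follows from $\hat\La\sim\La$. Otherwise there are arbitrarily large $x$ with $\La_1(x)=x^2$, and for these the integral over $[x/2,x]$ is at least $1/2$.

Let $\psi_1$ be the inverse of $\La_1$, so that $\psi_1(t)\le\sqrt t$. In (\ref{ex}) take $(s,x)=(1,2)$ and
\[
S=\inf\{t\ge1:X_t=\psi_1(t)\}.
\]
Then $\Pb(S>t)\le\Pb(X_t>0)\le Ce^{-\alpha^2t/2}$. The variable $\xi=\psi_1(S)$ satisfies $\hat\La(\xi)\le S$, so (\ref{int}) holds as in Lemma \ref{example}(ii). Also $\xi^2\le S$, so $\E e^{\lambda\xi^2}<\infty$ for all $\lambda<\alpha^2/2$. Since $\nu>1$, Corollary \ref{gauss} shows that the explicit solution is a measure solution.

The solution (\ref{ex}) is different from it. Indeed, by the Cameron--Martin formula, $\E e^{2\alpha(\xi-2)}$ is the probability that a Brownian motion with drift $+\alpha$, started at time $1$ from $2$, meets $\psi_1$. This is less than $1$, so the explicit solution starts below $2$.

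By Lemma \ref{example}(i), it remains to show that the positive martingale $B_{\cdot\wedge S}$ is uniformly integrable under $P_{1,2}$. Suppose it is not. Then $E_{1,2}(B_t;S>t)\ge\delta>0$ for all $t\ge1$. With a three-dimensional Bessel process $R$ such that $R_1=2$, we have for $l>0$
\[
\delta\le l\sqrt t\,P_{1,2}(S>t)+2P(R_t>l\sqrt t)\le l\sqrt t\,P_{1,2}(S>t)+\frac8{l^2}.
\]
Choosing $l$ large gives $P_{1,2}(S>t)\ge c/\sqrt t$ for $t\ge1$. By Fatou's lemma,
\[
2\ge E_{1,2}B_S=\int_0^\infty P_{1,2}\big(S>\La_1(x)\big)\,dx\ge c\int_1^\infty\La_1(x)^{-1/2}dx=\infty,
\]
a contradiction.
\end{proof}

This yields the exact range of the equivalence between the two notions of solution.

\begin{co}
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $\int_{|x|>1}\La(x)^{-1/2}dx<\infty$.
\item[\rm(b)] If $f$ satisfies {\rm(H1)} and $\xi$ satisfies $(\mathrm I_+)$ and $(\mathrm I_-)$, then the measure solutions are exactly the regular classical solutions.
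\end{itemize}
\end{co}

\begin{proof}
Assume (a). By Theorem \ref{unique}(i) and reflection, measure solutions are regular. Since $\La$ is monotone on both half-lines, (a) forces $\La(x)/x^2\to\infty$ as $|x|\to\infty$. So $\E e^{\lambda\xi^2}<\infty$ for every $\lambda$, and regular solutions are measure solutions by Corollary \ref{gauss}.

If (a) fails, Theorem \ref{unique}(ii) or its reflection gives two measure solutions for one of the generators $\pm\alpha|z|^2$. Only one of them can be regular.
\end{proof}

For instance, the condition $\E\exp\big(\xi^2\log^\theta(e+|\xi|)\big)<\infty$ guarantees (b) if and only if $\theta>2$. For $0<\theta\le2$, measure solutions exist for all continuous generators satisfying (H1), but they need not be unique.

\end{document}
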